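\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\renewcommand\S{\mathbb S}
\newcommand\A{\mathbb A}
\newcommand\ol[1]{\overline{#1}}
\newcommand\inv{^{-1}}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\SL{\operatorname{SL}}

\begin{document}
\title[Indicators of two-power degree]{Frobenius-Schur indicators of two-power degree for Drinfeld doubles of symmetric groups}
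\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{16T05,18D10,20C15,20C30}
\keywords{Drinfeld double, Frobenius-Schur indicator, symmetric group, bipartite map}
\begin{abstract}
We prove that the $m$-th Frobenius-Schur indicator of every simple module over the Drinfeld double of every symmetric group is a positive integer if $m\geq2$ is a power of two. More generally this holds for any even $m$, provided no odd prime divides both $m$ and the order of the centralizer from which the module is induced. The case $m=2$ is due to Kashina-Mason-Montgomery. Our result settles Courter's nonnegativity conjecture in the degrees $4,8,16,\dots$. The proof expresses the indicators through automorphisms of bipartite maps and then counts double covers.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
All higher Frobenius-Schur indicators of the irreducible characters of the symmetric group $\S_n$ are nonnegative, by a theorem of Scharf \cite{Scharf}, and one would like to know how much of this survives in the fusion categories built from $\S_n$. For the group-theoretical categories $\mathcal C(\S_n,H)$, Schauenburg \cite{Sch1} showed that the answer depends on the subgroup $H$ even in degree two: it is favorable for the standard symmetric and alternating subgroups, while a cyclic subgroup can produce the value $-1$. All these categories have the same Drinfeld center, namely the module category of the double $D(\S_n)$. For this center, Courter \cite{Courter} conjectured that every indicator of every degree is nonnegative.

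Kashina, Mason, and Montgomery \cite{KMM} had proved that $\nu_2(V)=1$ for all simple $D(\S_n)$-modules $V$; see \cite{GM} for other reflection groups. Iovanov, Mason, and Montgomery \cite{IMM} proved that all the higher indicators are integers; see also \cite{Etingof}. Their nonnegativity was checked by computer for $n\leq10$ in \cite{Courter} and for $n\leq18$ in \cite{Sch2}. We will show that
\[
 \nu_m(V)\geq1\qquad\text{for } m=2,4,8,16,\dots,
\]
for all $n$ and all simple $V$. Theorem~\ref{thm:main} is more general: it allows any even $m$ if $V$ is supported on the class of a permutation $g$ such that $\gcd(m,|C_{\S_n}(g)|)$ is a power of two. We do not prove the conjecture for the remaining pairs $(m,g)$.

The indicator is a sum of character values $\eta(x^m)$ over the solutions of $x^m=(gx)^m$. As in Thibon's proof \cite{Thibon} of Scharf's theorem, we pass to the plethystic logarithm of a generating function. We write this logarithm as a sum over bipartite maps, each contributing a character sum over certain ``good'' automorphisms, minus a correction term. If the good automorphisms always formed a group, these character sums would be nonnegative. They do not, but the failure is always witnessed by an involution $t$, and the map is then one of many double covers of its quotient by $t$. Most of the other covers have few automorphisms and make a positive contribution. We show that they outweigh both the deficit and the correction term. Passing to quotients in order to count maps with symmetries is a familiar method \cite{MN}. The difficulty here is that we need an inequality for every quotient, including the small ones, where there may be no room to spare.

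\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $m$ is a fixed even positive integer. The centralizer of a permutation $g$ in the symmetric group of its underlying set is denoted by $C(g)$. Simple $D(\S_n)$-modules correspond to pairs $(g,\eta)$, with $g\in\S_n$ taken up to conjugacy and $\eta\in\Irr(C(g))$. By \cite{KSZ,IMM} their indicators are
\begin{equation}\label{eq:ind}
 \nu_m(g,\eta)=\frac1{|C(g)|}\sum_{\substack{x\in\S_n\\x^m=(gx)^m}}\eta(x^m),
\end{equation}
and by \cite[Thm.~6.1]{IMM} these numbers are integers.

\subsection*{Generating functions}
Let $R$ be the algebra of formal infinite $\CC$-linear combinations of isomorphism classes $[g,z]$ of pairs of commuting permutations of a finite set, the product being disjoint union. For $U\in R$ define the \emph{coefficient} $\gen{U\mid g,\eta}$ by sending $[g,z]$ to $\eta(z)$, and $[g',z']$ to zero if $g'$ does not have the cycle type of $g$. For a character $\xi$ of a subgroup $H\leq C(g)$ put
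\[
 \ch(g,\xi)=\frac1{|H|}\sum_{z\in H}\ol{\xi(z)}\,[g,z].
\]
Its coefficients are the multiplicities in the character of $C(g)$ induced from $\xi$. We call $U$ \emph{integral} if all its coefficients are integers, and \emph{effective} if they are also nonnegative. Both properties are preserved by products.

Define an endomorphism $\psi_e$ of $R$ by $\psi_e[g,z]=[g^{\sqcup e},z^{(e)}]$. Here $z^{(e)}$ permutes $e$ copies of the underlying set cyclically, and its $e$-th power acts as $z$ on each copy. For $U$ without constant term put
\[
 \Exp(U)=\exp\Bigl(\sum_{e\geq1}\frac{\psi_eU}e\Bigr).
\]
We use the following standard facts on wreath products, for which see \cite[Ch.~I, Appendices A and B]{Mac}. We have $\Exp(\ch(g,\eta))=\sum_j\ch(g^{\sqcup j},\eta^{\otimes j})$, where $\eta^{\otimes j}$ is the tensor power character of $C(g)\wr\S_j$. Hence $\Exp(U)$ is effective if $U$ is. By induction on the size of the underlying set, $U$ is integral if $\Exp(U)$ is. Next let $U_{k,\omega}=\ch(g_k,\omega)$, where $g_k$ is a $k$-cycle on $k$ letters and $\omega\in\Irr(\gen{g_k})$. If the $\psi_eU_{k,\omega}$ are viewed as the power sums in a set of variables attached to $(k,\omega)$, then the elements $\ch(g,\eta)$ with $\eta$ irreducible are the products of Schur functions, one in each set of variables. Littlewood's identity $\sum_\lambda s_\lambda=\prod_i(1-x_i)\inv\prod_{i<j}(1-x_ix_j)\inv$ therefore says that all coefficients of $\Exp(L_0)$ equal one, where
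\begin{equation}\label{eq:L0}
 L_0=\sum_{k,\omega}\Bigl(U_{k,\omega}+\tfrac12\bigl(U_{k,\omega}^2-\psi_2U_{k,\omega}\bigr)\Bigr).
\end{equation}

Call $g$ \emph{admissible} if no odd prime divides both $m$ and $|C(g)|$. The combinations of those $[g,z]$ with $g$ not admissible form an ideal stable under all $\psi_e$. \emph{We always compute modulo this ideal.} It is zero if $m$ is a power of two.

\subsection*{Maps}
A \emph{map} $M$ will be a pair $(x,y)$ of permutations of a finite set of \emph{edges} which generate a transitive group and satisfy $x^m=y^m=1$. Put $g_M=yx\inv$. The cycles of $x$ and those of $y$ are the \emph{vertices}, and their lengths are the \emph{degrees}. The cycles of $g_M$ are the \emph{faces}. As usual \cite{LZ}, $M$ defines a compact Riemann surface covering the sphere, and we regard the vertices and faces as the points above the three branch points. The group $A(M)$ of permutations commuting with $x$ and $y$ acts freely on the edges and faithfully on the surface. Point stabilizers are cyclic, and are trivial except at vertices and faces. The order of a vertex stabilizer divides the degree of the vertex. We will freely use the Riemann-Hurwitz formula, the finite automorphism groups in genus zero and one, and the fact that a hyperelliptic involution in genus at least two is central \cite{FK}.

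For a vertex $v$ let $\delta(v)$ be the largest power of two dividing $m/\deg v$. We call $v$ \emph{full} if $\delta(v)=1$, and \emph{short} otherwise. A map is \emph{full} if all its vertices are. A group $G\leq A(M)$ is \emph{tame} if its vertex stabilizers are $2$-groups. This is automatic if no odd prime divides both $m$ and $|G|$. In particular, $A(M)\leq C(g_M)$ is tame if $g_M$ is admissible. For tame $G$, the image of $v$ in the quotient map $M/G$ has $\delta$-value $\delta(v)|G_v|$.

Let $A(M)$ be tame. Call $z\in A(M)$ \emph{good} if $z$ has odd order, or if $M$ is full and $\gen z$ acts freely on the vertices. Otherwise $z$ is \emph{bad}. Thus an involution $t$ is bad if and only if $M/\gen t$ is not full, and $z$ is bad if and only if $\gen z$ contains a bad involution. We write $K(M)$ for the normal subgroup generated by the good elements.

\section{General Results}
\label{sec:general-results}

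The description of $m$-th roots in the next proof also underlies the integrality theorem of \cite{IMM}.

\begin{Prop}\label{prop:formula}
For a map $M$ with $g_M$ admissible put
\[
 P_M=\frac1{|A(M)|}\sum_{z\text{ good}}[g_M,z],
\]
and, summing over isomorphism classes, put
\begin{equation}\label{eq:L}
 L=\sum_MP_M-\frac12\sum_{M\text{ not full}}\psi_2P_M.
\end{equation}
Then $\nu_m(g,\eta)=\gen{\Exp(L)\mid g,\eta}$ for all admissible $g$. In particular, $L$ is integral.
\end{Prop}
\begin{proof}
By \eqref{eq:ind} the indicators are the coefficients of
\[
 F=\sum_{n\geq0}\frac1{n!}\sum_{\substack{x,y\in\S_n\\x^m=y^m}}[yx\inv,x^m].
\]
By the exponential formula, $\log F$ is the same sum restricted to transitive pairs. For such a pair all cycles of the central element $z=x^m$ have the same length $d$, and $x,y$ induce a map $B$ on the set of these cycles. We may assume that no odd prime divides both $d$ and $m$, since otherwise $yx\inv$ is not admissible.

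Fix $z$ and $B$, and consider all lifts of $B$ to pairs $(x,y)$ commuting with $z$. Above a vertex $v$ of $B$ of degree $a$, the permutation $x^a$, respectively $y^a$, acts as $z^{j(v)}$ for some $j(v)\in\Z/d$. The condition $x^m=y^m=z$ says that $(m/\deg v)j(v)=1$ for all $v$. This forces $d$ to be odd or $B$ to be full, which we now assume; the condition then reads $j(v)=(m/\deg v)\inv$. The fractions $\deg v/m$ have the same sum over the cycles of either permutation of $B$. Using a spanning tree of the bipartite graph of $B$, we can therefore choose a function $\phi$ from its edges to $\Z/d$ whose sum at each vertex $v$ is $(m/\deg v)\inv$. Let $\rho$ act as $z^{-\phi(\epsilon)}$ on the $z$-cycle $\epsilon$. Then $(x,y)\mapsto(x\rho,y\rho)$ preserves $yx\inv$, and is a bijection from the lifts with $x^m=y^m=z$ onto the lifts with $j=0$.

A lift with $j=0$ consists of $e$ copies of a map $M$, permuted cyclically by $z$. Here $u=z^e$ is an automorphism of $M$ such that $\gen u$ acts freely on the vertices, and $d=e\ord(u)$. Moreover $M$ is full if and only if $B$ is. So our assumption on $d$ and $B$ amounts to saying that $u$ is good, and that $e$ is odd unless $M$ is full. Giving a lift together with $z$ and a distinguished one of the $e$ copies is equivalent to giving $(M,u)$. Hence
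\[
 \log F=\sum_{M\text{ full}}\ \sum_{e\geq1}\frac{\psi_eP_M}e+\sum_{M\text{ not full}}\ \sum_{e\text{ odd}}\frac{\psi_eP_M}e=\sum_{e\geq1}\frac{\psi_eL}e.\qedhere
\]
\end{proof}

\begin{Expl}
Let $m=4$ and consider only identity permutations $g$. Write $p_e$ for the class of $(1,z)$ with $z$ an $e$-cycle on $e$ letters. The maps with $g_M=1$ are those where $x=y$ is a cycle of length $1$, $2$ or $4$, and all their nontrivial automorphisms are bad. Their part of \eqref{eq:L} is
\[
 p_1+\tfrac12(p_1^2-p_2)+\tfrac14(p_1^4-p_2^2).
\]
This is the sum of the Lie characters of degrees $1,2,4$, in agreement with Scharf's theorem.
\end{Expl}

Our control over automorphism groups comes from a parity condition.

\begin{Lem}\label{lem:parity}
Let $G\leq A(M)$ be tame, and let $Z$ be a vertex stabilizer in $G$ of maximal order.
\begin{enumerate}
\item The number of $G$-orbits of vertices on which $\delta(v)|G_v|$ attains its maximum is even.
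\item If $M$ has $s>0$ short vertices, then $[G:Z]\leq s/2$.
\item If the short vertices form a single orbit $Gv$, then $|Z|\geq\delta(v)|G_v|$, and $Z$ fixes a full vertex.
\end{enumerate}
\end{Lem}
\begin{proof}
In any map, the cycle lengths of $x$ and those of $y$ have the same sum. So the number of vertices whose degree has minimal $2$-adic valuation is even. Applied to $M/G$ this is (1). If the maximum in (1) is attained on two short orbits, then (2) is clear. Otherwise it is attained at a full vertex, so $|Z|\geq\delta(v)|G_v|\geq2|G_v|$ for every short $v$. This gives (2) and (3).
\end{proof}

\begin{Lem}\label{lem:odd}
Let $M$ have $s>0$ short vertices, and let $G\leq A(M)$ be a tame group of even order generated by elements of odd order. Then $s\geq12$. If $s<24$, then $G\cong\A_4$ or $G\cong\SL_2(3)$.
\end{Lem}
\begin{proof}
Since $G$ has no subgroup of index two, a Sylow $2$-subgroup $P\supset Z$ is not cyclic, and $P\neq G$. So $s/2\geq[G:P][P:Z]\geq6$. If $s<24$, then $[P:Z]=2$ and $[G:P]=p\in\{3,5\}$. The image of $G$ acting on $G/P$ has order $2^ip$, so lies in the affine group of $\FF_p$. Being generated by elements of odd order, it has order $p$. Thus $P$ is normal, and an element of order $p$ acts nontrivially on $P$, hence on its Frattini quotient, which has order four. So $p=3$, and the three maximal subgroups of $P$ are conjugate, hence all cyclic. Therefore $P$ is a Klein four-group or a quaternion group of order eight.
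\end{proof}

\begin{Lem}\label{lem:sign}
Let $M$ be full, $A=A(M)$ tame, and let $t\in K(M)$ be a bad involution.
\begin{enumerate}
\item $K(M)$ acts on the vertices by even permutations.
\item The number of vertices fixed by $t$ is divisible by four.
\item Let $z\in K(M)$ have order $2^i\geq4$, with $t\in\gen z$. Then $z$ does not interchange two $t$-fixed vertices that form an orbit of $C_A(t)$.
\end{enumerate}
\end{Lem}
\begin{proof}
A full map has an even number of vertices by Lemma~\ref{lem:parity}(1). If $z$ is good, then $M/\gen z$ is full, so $z$ has an even number of cycles on the vertices, all of the same length. This proves (1).

A Sylow $2$-subgroup $P$ of $A$ is not cyclic. Otherwise all involutions would be conjugate to $t$, and $K(M)$ would be the normal $2$-complement of $A$. So all $P$-orbits of vertices have even length, and the number of shortest ones is even by Lemma~\ref{lem:parity}(1). Thus the number of vertices is divisible by four, and (2) follows from (1).

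For (3), let $O$ be the $A$-orbit of the two vertices. An element of $A$ that takes one $t$-fixed vertex to another centralizes $t$, because vertex stabilizers are cyclic. So $O$ contains no further $t$-fixed vertex. For $a\in A$, multiply the determinant of $a$ on the direct sum of the complex tangent lines at the points of $O$ by the sign of $a$ on $O$. This defines a linear character $\tau$. The value $\tau(a)$ is a product over the cycles of $a$ on $O$, where a cycle of length $l$ contributes the derivative of $a^l$ at one of its points. So $\tau$ is trivial on good elements, hence on $K(M)$. But if $z$ interchanges our two vertices, then their cycle contributes a factor different from one, and no other cycle does.
\end{proof}

For an automorphism $c$ of a surface $X$ of genus $\gamma$, let $f(c)$ be the proportion of the $4^\gamma$ elements of $H^1(X,\FF_2)$ that are fixed by $c$.

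\begin{Lem}\label{lem:cohom}
Let $\gamma\geq1$, and let $Z$ be a cyclic $2$-group of automorphisms of $X$ with a fixed point. Then $|Z|\leq4\gamma$ and $\sum_{c\in Z}f(c)<3.6$. If $Z$ has at least four fixed points, then $\sum_{c\in Z}f(c)<2.2$. If $\gamma\geq2$, then $f(c)\leq1/4$ for every involution $c$ of $X$ that is not hyperelliptic.
\end{Lem}
\begin{proof}
Let $c$ have order $n=2^i\geq2$. Let $X/\gen c$ have genus $\gamma_c$, with $a$ totally ramified and $b$ other branch points, and let $\Gamma$ be its orbifold fundamental group. With coefficients in $\FF_2$ there is an exact sequence
\[
 0\to H^1(\gen c)\to H^1(\Gamma)\to H^1(X)^c\to H^2(\gen c).
\]
If $c$ has a fixed point, then $\Gamma\to\gen c$ splits and the last arrow is zero. Thus $\dim H^1(X)^c=2\gamma_c+a+b-2$. Also $a\geq2$, since the local monodromies add up to zero in $\Z/n$. Riemann-Hurwitz gives $(\gamma_c,a,b)\neq(0,2,0)$ and
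\[
 2\gamma\geq2n\gamma_c+(a-2)(n-1)+bn/2.
\]
So $n\leq4\gamma$, and the codimension of $H^1(X)^c$ is at least
\[
 2\gamma_c(n-1)+(a-2)(n-2)+b(n/2-1).
\]
Hence $f(c)\leq2^{1-n/2}$, and $f(c)\leq2^{4-2n}$ if $a\geq4$. Since $Z$ has at most $n/2$ elements of order $n$, the two sums are at most $1+1+1+\frac12+\frac1{16}+\frac1{2048}+\dots$ and $1+1+\frac18+\frac1{1024}+\dots$, respectively.

For an involution with a fixed point and $\gamma_c\geq1$ we have just found codimension at least two. For an involution without fixed points in genus $\gamma\geq2$ we have $\gamma=2\gamma_c-1\geq3$, and the exact sequence gives $\dim H^1(X)^c\leq2\gamma_c\leq2\gamma-2$.
\end{proof}

\begin{Cor}\label{cor:bounds}
Let $G$ be a tame group of automorphisms of a map of genus $\gamma$ with $s\geq3$ short vertices. Then $|G|\leq2s\max(\gamma,1)$, and $G$ has at most $(s+1)4^\gamma$ involutions. The sum of $f(c)$ over the involutions of $G$ is at most $1.8s-1$. If $\gamma\geq1$, then $\sum_{c\in G}f(c)\leq1.8s$.
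\end{Cor}
\begin{proof}
Take $Z$ as in Lemma~\ref{lem:parity}, and first let $\gamma\geq1$. Then $|G|\leq(s/2)\cdot4\gamma$. The sum $\sum_{c\in G}f(c)$ is the average order of the stabilizer in $G$ of a cohomology class. It is therefore at most $[G:Z]\sum_{c\in Z}f(c)\leq1.8s$. The assertions on involutions follow.

Let $\gamma=0$. A cyclic subgroup of $G$ acts freely off two points, so has order at most $s$. This gives $|G|\leq2s$ if $G$ is cyclic or dihedral. In the other cases $|Z|\leq4$, and again $|G|\leq2s$. Finally, a finite rotation group has at most $|G|/2+1$ involutions, and $s+1\leq1.8s-1$.
\end{proof}

\section{Double Covers}
\label{sec:covers}

In this section we fix an admissible $g$ and $\eta\in\Irr(C(g))$, and put $\chi=\eta/\eta(1)$. For a map $M$ with $g_M$ conjugate to $g$ we regard $A(M)$ as a subgroup of $C(g)$. The involutions of $C(g)$ that preserve no cycle of $g$ are all conjugate. Let $\theta\leq1$ be the absolute value of $\chi$ on them, or zero if there are none.

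A \emph{base} is a pair $(B,\beta)$, where $B$ is a map that is not full and $\beta$ is a set of faces of $B$, subject to the following condition. Replacing each face of length $k$ by one cycle of length $2k$ if it lies in $\beta$, and by two cycles of length $k$ if not, must give the cycle type of $g$. We \emph{label} the edges of the face by $2k$ or $k$ accordingly. For a given base we use this notation:
\begin{itemize}
\item $X$ is the surface of $B$, and $\gamma$ is its genus.
\item $S$ is the set of short vertices, and $S^*\subset S$ is the subset where $\delta$ is maximal. Their cardinalities are $s$ and $s^*$; note that $s^*$ is even.
\item $G$ is the stabilizer of $\beta$ in $A(B)$.
\item $W$ is the set of double covers of $X$ branched exactly over $\beta$ and some subset $J\subset S$. We call $J$ the \emph{pattern} of the cover.
\end{itemize}
A label-preserving group of automorphisms of $B$, or of a quotient of $B$ to which the labels descend, acts freely on the edges with a given label. So its order divides $ka_k$ if $g$ has $a_k>0$ cycles of length $k$, and $ka_k$ divides $|C(g)|$. All such groups, including $G$, are therefore tame.

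The set $W$ is an affine space over $H^1(X\setminus S,\FF_2)$, so $|W|=2^{s-1}4^\gamma$. The patterns are the subsets $J$ with $|J|\equiv|\beta|\pmod 2$. The covers with a given pattern form an affine space over $H^1(X,\FF_2)$. There are $4^\gamma$ of them, and $c\in G$ fixes at most $f(c)4^\gamma$. There is one disconnected cover if $\beta=\emptyset$, and none otherwise.

A connected cover $h\in W$ is a map $M_h$ with a bad involution $t$, the deck transformation. Put
\[
 A_h=A(M_h),\qquad N_h=C_{A_h}(t),\qquad E_h=\{z\in K(M_h)\mid t\in\gen z\}.
\]
Then $E_h\subset N_h\setminus\{1\}$, and $N_h/\gen t$ is the stabilizer $G_h$ of $h$ in $G$. The map $M_h$ is full if and only if $J=S$ and $\delta=2$ on $S$. Counting fixed points gives
\begin{equation}\label{eq:full}
 \sum_{M_h\text{ full}}|N_h|\leq2\cdot4^\gamma\sum_{c\in G}f(c).
\end{equation}

Every pair $(M,t)$ of a map with $g_M$ conjugate to $g$ and a bad involution arises from a unique base and a unique $G$-orbit of connected covers. For any isomorphism invariant $\varphi$ of such pairs we thus have
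\begin{equation}\label{eq:mass}
 \sum_M\frac1{|A(M)|}\sum_t\varphi(M,t)=\sum_{(B,\beta)}\frac1{2|G|}\sum_h\varphi(M_h,t),
\end{equation}
where $t$ runs through the bad involutions and $h$ through the connected covers.

We assign a weight $\sigma(M,t)$, also written $\sigma(h)$, by the first of the following rules that applies.
\begin{enumerate}
\item[(i)] $\sigma=1$ if $A(M)$ is a $2$-group whose only involution is $t$.
\item[(ii)] $\sigma=1/3$ if $M$ has exactly four short vertices, and $t$ lies in a Klein four-group of automorphisms acting regularly on them.
\item[(iii)] $\sigma=\theta$ if the bad involutions of $M$ form a coset of $K(M)$, and none of them fixes a face.
\item[(iv)] $\sigma=0$ otherwise.
\end{enumerate}

\begin{Lem}\label{lem:supply}
For every map $M$ with $g_M$ conjugate to $g$ we have
\[
 \sum_t\sigma(M,t)\leq\sum_{z\in K(M)}\chi(z).
\]
\end{Lem}
\begin{proof}
Write $A=A(M)$ and $K=K(M)$. The right hand side is always nonnegative. If (i) applies, then $K=1$ and both sides equal one.

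Suppose (ii) applies to some $t$. Subgroups of odd order act freely on the four short vertices, so $A$ is a $2$-group and $K=1$. In particular (iii) applies to no involution. By Lemma~\ref{lem:parity}, $A$ has a cyclic subgroup $Z$ of index at most two. The involution of $Z$ is central and lies in the given four-group. So $Z$ acts freely on the short vertices, and $|A|\leq8$. Now $A$ has only three involutions unless it is dihedral of order eight, and then two of its five involutions fix short vertices. Hence the left hand side is at most one.

If (iii) applies, then $K$ has index two in $K\gen t$. Both numbers $\sum_K\chi\pm\sum_{tK}\chi$ are positive multiples of multiplicities of linear characters in $\eta|_{K\gen t}$. So $\sum_K\chi\geq|K|\theta$.
\end{proof}

For a base, let $Q$ be the set of elements of odd order in $G$ if $\beta=\emptyset$, and let $Q=\emptyset$ otherwise. Put $q=|Q|$ if $s>2$, and $q=\theta|Q|$ if $s=2$. In the latter case $Q\subset\{1\}$. The rest of this section proves the following inequality.

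\begin{Prop}\label{prop:key}
For every base we have, summing over connected covers,
\begin{equation}\label{eq:key}
 \sum_h\sigma(h)\geq q+\sum_h|E_h|.
\end{equation}
\end{Prop}

Call a pattern $J$ \emph{simple} if $|S^*\setminus J|\in\{1,2,4\}$ and the stabilizer of $J$ in $G$ has an orbit of odd length on $J$.

\begin{Lem}\label{lem:simple}
Let $h$ be a connected cover with pattern $J$.
\begin{enumerate}
\item Let $c\in G_h$ be an involution fixing a vertex $v$. Its lifts to $N_h$ have order four if $v\in J$, and order two if $v\notin J$.
\item If $|S^*\setminus J|\in\{1,2,4\}$, then $A_h$ is a $2$-group.
\item If $A_h$ is a $2$-group, then either $\sigma(h)=1$, or $N_h$ contains an involution other than $t$. In the latter case $J$ is a union of $2$-cycles of the image of that involution in $G$.
\item If $J$ is simple, then $\sigma(h)=1$.
\end{enumerate}
\end{Lem}
\begin{proof}
If $v\in J$, the preimage of $\gen c$ fixes the vertex above $v$, so is cyclic. If $v\notin J$, the square of a lift fixes both vertices above $v$, so is not $t$. This is (1). For (2), subgroups of odd order act freely on the $2|S^*\setminus J|$ vertices of $M_h$ with maximal $\delta$. For (3), the center of $A_h$ lies in $N_h$. So if $t$ is the only involution of $N_h$, then $t$ is central and (i) applies. The last assertion of (3) follows from (1). In (4), the $2$-group $N_h$ fixes a vertex above $J$, so is cyclic, and (3) applies.
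\end{proof}

We also need to bound the number of automorphisms of the covers that do not descend to $B$. The first step of the next proof is a case of the Castelnuovo-Severi inequality.

\begin{Lem}\label{lem:hidden}
If $s\geq5$, then $\sum_h(|A_h|-|N_h|)\leq24(4\gamma+s)$.
\end{Lem}
\begin{proof}
We may assume that in some $A_h$ the involution $t$ has a conjugate $t'\neq t$. Let $\tilde\gamma$ be the genus of $M_h$. The $(-1)$-eigenspaces of $t$ and $t'$ in first rational cohomology have dimension $2\tilde\gamma-2\gamma$. So $tt'$ fixes a subspace of dimension at least $2\tilde\gamma-4\gamma$. By Riemann-Hurwitz, the fixed space of a nontrivial automorphism has dimension at most $\tilde\gamma+1$. Hence $\tilde\gamma\leq4\gamma+1$. As $t$ has $2\tilde\gamma+2-4\gamma$ fixed points, we get $|\beta|\leq4\gamma+4$.

Color each edge of $B$ by its label together with the odd parts of the degrees of its two vertices. Call edges $\epsilon,\epsilon'$ equivalent if $w\epsilon$ and $w\epsilon'$ have the same color for every word $w$ in $x$ and $y$. The classes form a quotient map $B_0$; let $k$ be the degree of $B\to B_0$. Regard both maps as orbifolds, giving a vertex the order $\delta$, and a face the order obtained by dividing its label by its length. By the choice of colors, $B\to B_0$ is an orbifold covering. So the negative $\kappa$ of the orbifold Euler characteristic satisfies
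\[
 0<k\kappa(B_0)=\kappa(B)=2\gamma-2+\sum_{v\in S}\Bigl(1-\frac1{\delta(v)}\Bigr)+\frac{|\beta|}2\leq4\gamma+s.
\]
Unless $B_0$ is a sphere with three cone points, $\kappa(B_0)\geq1/6$. If it is, then two of them have the same order $2^i$ by Lemma~\ref{lem:parity}(1). The smallest positive value of $\kappa$ is then $1/12$, attained for the orders $4,4,3$. Therefore $k\leq12(4\gamma+s)$.

Fix an edge $\epsilon$ of $B$, with stabilizer $\Lambda$ in the free group on $x,y$. For each connected $h$ choose an edge $\epsilon_h$ of $M_h$ above $\epsilon$. Its stabilizer $\Lambda_h$ has index two in $\Lambda$ and determines $h$. For $a\in A_h\setminus N_h$ let $\epsilon'$ be the image of $a\epsilon_h$ in $B$, with stabilizer $\Lambda'$. Since $a$ preserves the colors pulled back to $M_h$, the edge $\epsilon'$ is equivalent to $\epsilon$. We have $\Lambda_h\subset\Lambda'$. If $\Lambda'=\Lambda$, an element of $\Lambda\setminus\Lambda_h$ would act like $t$ on both $\epsilon_h$ and $a\epsilon_h$, forcing $at=ta$. So $\Lambda\cap\Lambda'=\Lambda_h$. Thus $\epsilon'$ determines $h$, and it determines $a$ up to multiplication by $t$. There are consequently at most $2k$ pairs $(h,a)$.
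\end{proof}

\begin{Lem}\label{lem:large}
Inequality \eqref{eq:key} holds if $s\geq12$.
\end{Lem}
\begin{proof}
Put $\lambda(h)=1-\sigma(h)+|E_h|$ for connected $h$, so that $\lambda(h)\leq|N_h|$. Put $\lambda(h)=1+q$ for the disconnected cover, if there is one. We have to show $\sum_W\lambda\leq|W|$. Write $\gamma'=\max(\gamma,1)$. Every cover belongs to at least one of five classes.
\begin{itemize}
\item The disconnected cover contributes at most $1+2s\gamma'\leq3s4^\gamma$.

\item The covers with $M_h$ full contribute at most $4s4^\gamma$, by \eqref{eq:full} and Corollary~\ref{cor:bounds}.

\item If $N_h$ is a $2$-group and $A_h$ is not, then $2|N_h|\leq|A_h|-|N_h|$. By Lemma~\ref{lem:hidden} these covers contribute at most $12(4\gamma+s)\leq12s4^\gamma$.

\item Each $G$-orbit of covers for which $N_h$ is not a $2$-group contributes at most $2|G|\leq4s\gamma'$. Such an orbit meets the fixed set $W^u$, where $\gen u$ is one of a set of representatives of the conjugacy classes of subgroups of odd prime order. Let $o$ be the odd part of $|G|$. By Sylow's theorem there are at most $(o-1)/2$ such classes. Since $u$ has odd order, its invariants in $H^1(X\setminus S,\FF_2)$ are the cohomology of the quotient surface, whose genus we call $\gamma_u$. So $|W^u|\leq2^{s/3-1}4^{\gamma_u}$. From $\gamma_u-1\leq(\gamma-1)/3$ we get $\gamma'4^{\gamma_u}\leq4^\gamma$. The total contribution is thus at most $2s(o-1)2^{-2s/3}|W|$.

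\item For the remaining covers $A_h$ is a $2$-group and $M_h$ is not full. So $E_h=\emptyset$ and $\lambda(h)\leq1$. By Lemma~\ref{lem:simple}(3), $\lambda(h)=0$ unless $h$ is fixed by an involution $c\in G$ and its pattern is one of the at most $2^{s/2}$ unions of $2$-cycles of $c$. By Corollary~\ref{cor:bounds} these covers contribute at most $(1.8s-1)2^{s/2}4^\gamma$.
\end{itemize}
Altogether
\[
 \frac1{|W|}\sum_W\lambda\leq38s\,2^{-s}+2s(o-1)2^{-2s/3}+(1.8s-1)2^{1-s/2}.
\]
Now $o$ divides $s$ because $G$ is tame, and $o\leq s/2$ by Lemma~\ref{lem:parity}(2). For $s=12$ we have $o\leq3$, and the three terms are below $0.112$, $0.188$, and $0.644$. For $s=13$ we have $o=1$, and their sum is below $0.56$. For $s\geq14$ the middle term is at most $s^22^{-2s/3}$. The three bounds then decrease with $s$, and at $s=14$ they are below $0.033$, $0.304$, and $0.379$. In each case the sum is less than one.
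\end{proof}

For smaller $s$ we determine where the right hand side of \eqref{eq:key} can come from. Call a connected cover \emph{exceptional} if $M_h$ is not full and $E_h\neq\emptyset$.

\begin{Lem}\label{lem:exceptional}
Let $s\leq11$. If $h$ is exceptional, then $|E_h|=1$, the pattern of $h$ has even cardinality, and $s\in\{8,10\}$. The number of exceptional covers is at most the number of involutions in $G$.
\end{Lem}
\begin{proof}
The group $K=K(M_h)$ contains $t$ and is generated by elements of odd order, and $M_h$ has at most $22$ short vertices. By Lemma~\ref{lem:odd}, $K$ is $\A_4$ or $\SL_2(3)$. In the second case $K/\gen t\cong\A_4$ would be a subgroup of $G$, contrary to Lemma~\ref{lem:odd} for $B$. So $K\cong\A_4$ and $E_h=\{t\}$.

Consider the $K$-orbits of vertices with $\delta(v)|K_v|>1$. Such an orbit consists of twelve short, six short, or six full vertices. It accounts for $6$, $4$, or $2$ elements of $S$, and for $0$, $2$, or $2$ elements of the pattern, respectively. There are at least two such orbits by Lemma~\ref{lem:parity}, and they contain at least twelve short vertices by Lemma~\ref{lem:odd}. It follows that $s\in\{8,10\}$, and that there are at most three such orbits.

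Let $T$ be the four-group in $K$, and let $c\in G$ generate $T/\gen t$. Then $B/\gen c=M_h/T$ has six or nine short vertices. By Lemma~\ref{lem:odd}, its label-preserving automorphisms of odd order generate a group $O$ of odd order, and $|O|\leq4$ by Lemma~\ref{lem:parity}(2). Hence $K/T=O$, and this group depends only on $c$. Finally $M_h$ is the Galois closure of $B\to(B/\gen c)/O$, since $\gen t$ is not normal in $K$. So $c$ determines $h$.
\end{proof}

\begin{Lem}\label{lem:middle}
Inequality \eqref{eq:key} holds if $3\leq s\leq11$, except possibly when $s=s^*=4$ and $|\beta|$ is even.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:odd}, the elements of odd order in $G$ form a normal subgroup $O$. It acts freely on $S^*$, and $s^*$ is even, so $|O|$ divides $s^*/2$. We have $q\leq|O|$. By Lemma~\ref{lem:exceptional} and Corollary~\ref{cor:bounds}, the exceptional covers add at most $(s+1)4^\gamma$ to the right hand side of \eqref{eq:key}, and nothing unless $s\in\{8,10\}$. Each simple pattern adds $4^\gamma$ to the left hand side.

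Suppose $S\neq S^*$. Then no cover is full. The $s^*2^{s-s^*-1}$ patterns omitting exactly one vertex of $S^*$ are simple, since $s^*-1$ is odd. Their number is at least $s^*$, which suffices if $s\notin\{8,10\}$. If $s\in\{8,10\}$, then $s^*\leq s-2$, and their number is at least $2(s-2)\geq s^*/2+s+1$.

Now suppose $S=S^*$, so $s$ is even. If $|\beta|$ is odd, then $q=0$ and all patterns have odd cardinality. No cover is full or exceptional, and there is nothing to prove. So let $|\beta|$ be even.

Let $s\in\{6,10\}$. Full covers have $E_h=\emptyset$ by Lemma~\ref{lem:sign}(2). It suffices to find $3$ simple patterns if $s=6$, and $5+11=16$ if $s=10$. If $O\neq1$, then $O$ has two orbits of odd length $s/2$, which are permuted by $G$. Omitting two vertices from the same orbit gives a simple pattern, and there are $6$, respectively $20$, of these. If $O=1$, then $G$ is a $2$-group and preserves a two-element subset of $S$. Omitting one vertex inside and one outside this subset gives $8$, respectively $16$, simple patterns.

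Let $s=8$. Then $G$ is a $2$-group, so it preserves a partition of $S$ into two sets of four. The $32$ patterns meeting one set in one vertex and the other in three are simple. By Lemma~\ref{lem:exceptional}, $q$ and the exceptional covers together contribute at most $|G|\leq16\max(\gamma,1)$. This settles the case where there are no full covers, so let $\delta=2$ on $S$. If $\gamma\geq1$, then by \eqref{eq:full} the full covers contribute at most
\[
 \sum(|N_h|-1)\leq(2\cdot14.4-1)4^\gamma=27.8\cdot4^\gamma,
\]
and $16\gamma\leq4\cdot4^\gamma$. So \eqref{eq:key} holds. If $\gamma=0$, then $|G|\leq8$. Indeed, otherwise $G$ is dihedral of order $16$, and $S$ is a free orbit of its cyclic subgroup of order eight. By Lemma~\ref{lem:parity}(2) the two fixed points of this subgroup are vertices. They form the only orbit with $\delta(v)|G_v|\geq8$, contrary to Lemma~\ref{lem:parity}(1). Thus the right hand side of \eqref{eq:key} is at most $8+15<32$.
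\end{proof}

In the last two cases it can happen that all the covers have additional symmetries. This is the reason for rules (ii) and (iii).

\begin{Lem}\label{lem:four}
Inequality \eqref{eq:key} holds if $s=s^*=4$ and $|\beta|$ is even.
\end{Lem}
\begin{proof}
Here $G$ is a $2$-group, $q\leq1$, and there are no exceptional covers. On the left hand side of \eqref{eq:key} we use only the six patterns with two elements. At least four of them are simple if $G$ is intransitive on $S$, since $G$ then preserves a two-element subset. Four are simple as well if $G$ induces a cyclic group of order four on $S$. If $\delta\geq4$ on $S$, then one of these cases occurs by Lemma~\ref{lem:parity}(3), and no cover is full, so we are done. From now on $\delta=2$ on $S$, and there are $4^\gamma$ full covers. By Lemma~\ref{lem:sign}(3),
\begin{equation}\label{eq:star}
 \text{if $G_h$ is intransitive on $S$, then $E_h$ fixes $S$ pointwise.}
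\end{equation}

Suppose $G$ is intransitive on $S$, and let $G_0$ be the pointwise stabilizer of $S$. By \eqref{eq:star}, $|E_h|\leq2|G_h\cap G_0|-1$. If $\gamma=0$, then $G_0=1$, and the right hand side of \eqref{eq:key} is at most two. If $\gamma\geq1$, it is at most $1+(2\cdot2.2-1)4^\gamma<4\cdot4^\gamma$ by Lemma~\ref{lem:cohom}. In both cases the four simple patterns suffice.

So let $G$ be transitive on $S$. By Lemma~\ref{lem:parity}(3) it has a cyclic subgroup $Z$ of index at most two fixing a full vertex. The involution $c_1\in Z$ is central, so it acts on $S$ either trivially or freely. By Lemma~\ref{lem:simple}(3), a cover with a two-element pattern $J$ has $\sigma(h)=1$ unless $N_h$ contains an involution whose image $c$ interchanges the elements of $J$. If $c$ also interchanges the other two elements of $S$, then rule (ii) applies. Thus
\begin{equation}\label{eq:third}
 \begin{gathered}
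 \sigma(h)\geq1/3\text{ for $|J|=2$, unless some involution of $G$}\\
 \text{acts on $S$ as the transposition with support $J$.}
 \end{gathered}
\end{equation}

Suppose $c_1$ acts trivially on $S$. Then it is the only involution fixing a vertex of $S$. By \eqref{eq:third}, the left hand side of \eqref{eq:key} is at least $2\cdot4^\gamma$. For a full cover, Lemma~\ref{lem:simple}(1) shows $c_1\notin G_h$. So $|G_h|\leq2$, and $G_h$ acts freely on $S$. Now \eqref{eq:star} gives $|E_h|\leq1$, and \eqref{eq:key} follows.

Suppose $c_1$ acts freely on $S$. Then so does $Z$. Either $|G|=4$, or $|Z|=4$ and $G$ is $\Z/4\times\Z/2$ or dihedral of order eight. We claim that for a full cover, the image $\ol z\in G$ of any $z\in E_h\setminus\{t\}$ is an involution fixing a vertex of $S$. By Lemma~\ref{lem:simple}(1), $c_1$ is not a power of $\ol z$. Since all elements of order four in $G$ square to $c_1$, it follows that $\ol z$ is an involution different from $c_1$, and $z^2=t$. Assume that $\ol z$ acts freely on $S$. Then $G_h$ is transitive by \eqref{eq:star}, so it contains $c_1$ and is not cyclic. Consequently all $N_h$-orbits of vertices have length at least four. The number of those of length four is even by Lemma~\ref{lem:parity}(1), so the number of vertices of $M_h$ is divisible by eight. But then $z$ has two $2$-cycles and an odd number of $4$-cycles on the vertices, contrary to Lemma~\ref{lem:sign}(1). This proves the claim.

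If $|G|=4$, we conclude $|E_h|\leq1$, and \eqref{eq:third} gives \eqref{eq:key} as before. If $G\cong\Z/4\times\Z/2$, we conclude $|E_h|\leq3$. Here $G$ induces a cyclic group on $S$, and the four simple patterns suffice.

It remains to treat dihedral $G$, which acts on $S$ as on the corners of a square. Now $|E_h|\leq5$, and by \eqref{eq:star} we have $|E_h|\leq1$ unless $G_h=G$.
\begin{itemize}
\item $\gamma\geq2$. The noncentral involutions $c\in G$ have $f(c)\leq1/4$. So the right hand side of \eqref{eq:key} is at most $1+2\cdot4^\gamma$. Each side of the square is a pattern whose stabilizer is generated by one such involution. At least three quarters of the covers with this pattern have $G_h=1$, hence $\sigma(h)=1$. So the left hand side is at least $3\cdot4^\gamma$.

\item $\gamma=1$. This cannot occur: the commutator $c_1$ would be a translation, but it has a fixed point.

\item $\gamma=0$. The unique cover whose pattern is a given diagonal is fixed by $c_1$, which lifts to an involution, so rule (ii) applies to it. With \eqref{eq:third} for the sides, the left hand side of \eqref{eq:key} is at least two. It is thus enough to show that for the full cover $h$ there is no $z\in E_h\setminus\{t\}$. Such a $z$ would have order four and fix a vertex above $S$.

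If $\beta\neq\emptyset$, then $t$ is a hyperelliptic involution in genus at least two, so $A_h=N_h$. A good element acts freely on the vertices together with its nontrivial powers. So its image in $G$ is neither a transposition on $S$ nor a generator of $Z$. Hence $K(M_h)$ maps into the four-group that is regular on $S$, and $z\notin K(M_h)$.

If $\beta=\emptyset$, then $M_h$ is a torus. The existence of $z$ shows that $M_h/A_h$ is a sphere with branch points of orders $2,4,4$, and that one of the points of order four is a vertex. By Lemma~\ref{lem:parity}(1) both are. So every element of $A_h$ with linear part $\pm i$ fixes a vertex, and is bad. Hence all elements of $K(M_h)$ have linear part $\pm1$, and again $z\notin K(M_h)$.\qedhere
\end{itemize}
\end{proof}

\begin{Lem}\label{lem:two}
Inequality \eqref{eq:key} holds if $s=2$.
\end{Lem}
\begin{proof}
All $E_h$ are empty by Lemmas~\ref{lem:exceptional} and \ref{lem:sign}(2). So we may assume $\beta=\emptyset$, and must show $\sum_h\sigma(h)\geq\theta$. The group $G$ is a $2$-group. If it is transitive on $S$, then by Lemma~\ref{lem:parity}(3) it is cyclic and fixes a full vertex, and $\delta=2$ on $S$.

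Let $h$ have pattern $S$, and assume first that $G$ is intransitive or $|G|>2$. Then $N_h$ is cyclic. Indeed, if $G$ is intransitive, then $N_h$ fixes a vertex. Otherwise the involution of $G$ fixes $S$ pointwise as well as a full vertex, so $G_h=1$ by Lemma~\ref{lem:simple}(1). The center of a Sylow $2$-subgroup containing $N_h$ lies in $N_h$, so contains $t$. Thus $N_h$ is itself a Sylow subgroup, and $A_h$ has a normal $2$-complement $O$, with $C_O(t)=1$. All involutions are conjugate to $t$, they form the coset $tO$, and $K(M_h)=O$. Hence $\sigma(h)\geq\theta$.

Now let $G$ have order two and be transitive on $S$. If $\gamma\geq1$, there are $4^\gamma-1\geq3$ connected covers with empty pattern. By Lemma~\ref{lem:simple}(2) and (3), rule (i) or (ii) applies to each of them, which suffices.

If $\gamma=0$, the cover $h$ with pattern $S$ is a full map on the sphere, and $N_h$ is a four-group by Lemma~\ref{lem:simple}(1). So $M_h\to M_h/A_h$ has three branch points, of orders $(2,2,k)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. At least one of them is a vertex. Those that are vertices have two-power order, and by Lemma~\ref{lem:parity}(1) the largest such order occurs exactly twice among them. Hence $A_h$ is dihedral, two branch points of order two are vertices, and the third is not. The good elements then form a cyclic subgroup of index two, and the bad involutions form its other coset. Each of them fixes two vertices and no face. So $\sigma(h)=\theta$.
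\end{proof}

Lemmas~\ref{lem:large}, \ref{lem:middle}, \ref{lem:four}, and \ref{lem:two} together prove Proposition~\ref{prop:key}.

\section{Indicator Values}
\label{sec:values}

For $m=2$ the following is contained in \cite[Thm.~6.3]{KMM}. The weaker inequality $\nu_m(g,\eta)\geq0$ was conjectured for all $m$ and $g$ in \cite{Courter}.

\begin{Thm}\label{thm:main}
Let $m$ be an even positive integer and $g\in\S_n$, and assume that no odd prime divides both $m$ and $|C(g)|$. Then $\nu_m(g,\eta)$ is a positive integer for every $\eta\in\Irr(C(g))$.
\end{Thm}
\begin{proof}
We first show that $L$ is effective. Write $L=L'+L''$, where $L'=\sum_MP_M$ is the first sum in \eqref{eq:L}. Let $g$ be any admissible permutation, and use the notation of Section~\ref{sec:covers}. The good elements of $A(M)$ are obtained from $K(M)$ by removing, for each bad involution $t$, the elements $z$ with $t\in\gen z$. These sets are disjoint for different $t$. Lemma~\ref{lem:supply}, the bound $|\chi|\leq1$, formula \eqref{eq:mass}, and Proposition~\ref{prop:key} therefore give
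\begin{equation}\label{eq:Lprime}
 \frac{\gen{L'\mid g,\eta}}{\eta(1)}\geq\sum_{(B,\beta)}\frac1{2|G|}\sum_h\bigl(\sigma(h)-|E_h|\bigr)\geq\sum_{(B,\beta)}\frac q{2|G|}.
\end{equation}
The left hand side is real, since the set of good elements is closed under inversion. The maps $B$ that contribute to $\gen{L''\mid g,\eta}$ are those for which $(B,\emptyset)$ is a base, and their good automorphisms form the set $Q$. So
\[
 \frac{|\gen{L''\mid g,\eta}|}{\eta(1)}=\Biggl|\sum_{(B,\emptyset)}\frac1{2|G|}\sum_{u\in Q}\chi(u^{(2)})\Biggr|\leq\sum_{(B,\beta)}\frac q{2|G|}.
\]
For $s=2$ we have used that $Q=\{1\}$, and that $1^{(2)}$ is an involution preserving no cycle of $g$. Thus the coefficients of $L$, which are integers by Proposition~\ref{prop:formula}, are nonnegative.

Next we show that $L-L_0$ is effective, with $L_0$ as in \eqref{eq:L0}. The nonzero coefficients of $L_0$ equal one. They occur at $(g_k,\omega)$ and at $(g_k^{\sqcup2},\eta_\omega)$, where $\eta_\omega$ is the linear character of $\gen{g_k}\wr\S_2$ obtained by multiplying $\omega^{\otimes2}$ with the sign of $\S_2$. By integrality, it suffices to show that the corresponding coefficients of $L$ are positive whenever the permutation is admissible.

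If $g_M$ is a $k$-cycle, then $A(M)$ is cyclic. Its good elements then form a subgroup, so $\gen{P_M\mid g_k,\omega}\geq0$. Among these maps is a path with $k$ edges, which is not full. Its automorphism group has order at most two, so only the identity is good, and its coefficient is positive. Since $L''$ does not contribute at $g_k$, we get $\gen{L\mid g_k,\omega}>0$. Moreover $\eta_\omega(u^{(2)})=-\omega(u)$, so
\[
 \gen{L''\mid g_k^{\sqcup2},\eta_\omega}=\frac12\sum_{M\text{ not full}}\gen{P_M\mid g_k,\omega}>0,
\]
while the corresponding coefficient of $L'$ is nonnegative by \eqref{eq:Lprime}.

Finally $\Exp(L)=\Exp(L_0)\Exp(L-L_0)$. All coefficients of the first factor equal one, and the second factor is effective with constant term one. So all coefficients of $\Exp(L)$ are at least one, and they are the indicators by Proposition~\ref{prop:formula}.
\end{proof}

\begin{Cor}\label{cor:main}
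Let $m\geq2$ be a power of two. Then $\nu_m(V)\geq1$ for every $n$ and every simple $D(\S_n)$-module $V$. Equivalently, for every $g\in\S_n$ the function
\[
 z\longmapsto|\{x\in\S_n\mid x^m=(gx)^m=z\}|
\]
is a character of $C(g)$ that contains every irreducible character.
\end{Cor}
\begin{proof}
Every $g$ satisfies the hypothesis of Theorem~\ref{thm:main}. By \eqref{eq:ind}, the multiplicity of $\ol\eta$ in the displayed class function is $\nu_m(g,\eta)$.
\end{proof}

\begin{Rem}
Strict positivity cannot hold for odd $m$, since the sign representation of $\S_n$ then has indicator zero for $n\geq2$. For even $m$, our proof needs the hypothesis on $|C(g)|$ in two places. An odd prime $p$ dividing both $m$ and $|C(g)|$ can introduce further correction terms, involving $\psi_p$, into \eqref{eq:L}. It also allows automorphisms of order $p$ to fix vertices, so that the groups in Section~\ref{sec:covers} need no longer be tame.
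\end{Rem}

\end{document}
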